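\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[OT2,T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{es}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{oss}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareRobustCommand{\cB}{\textnormal{\fontencoding{OT2}\fontfamily{wncyr}\selectfont B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\PP}{\mathbb P^{n-1}}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
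\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\Hom^\bullet_{\mathbb T}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Stokes bases for a projective space from the Koszul complex]
{Equivariant quantum differential equation for a projective space:
Stokes bases and Stokes matrices from the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{CV19} G.\,Cotti and A.\,Varchenko proved that the Stokes bases of the
equivariant quantum differential equation of a projective space come from explicit
full exceptional collections, that the Stokes matrices are Gram matrices of these
collections, and that the passage from $K$-theory to solutions is given by the
Gamma class.

We give a short self-contained proof of these statements. Along a generic ray, the
filtration of solutions by growth is spanned by intervals of consecutive line bundles.
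A Stokes basis is determined by the filtrations on two opposite rays, and it is found
by cutting the Koszul complex in two. The same cut proves exceptionality and computes
the Stokes matrices. The proof uses no steepest descent, no mutations and no braid
identities, and it does not depend on the parity of the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $n\geq2$, and let the torus $\TT=(\CC^*)^n$ act diagonally on $\PP$. Quantum
multiplication by the equivariant class $x=c_1(\OO(-1))$ defines the equivariant
quantum differential equation ($qDE$)
\begin{equation}\label{qde}
q\frac{dI}{dq}=x*_{q,\bm z}I
\end{equation}
for a cohomology-valued function $I$. Here $\bm z=(z_1,\dots,z_n)$ are the
equivariant parameters. V.\,Tarasov and A.\,Varchenko \cite{TV19a,TV19b} attached to
every class $F\in K_0^\TT(\PP)$ a solution $\theta(F)$ of \eqref{qde}, which also
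satisfies the $qKZ$ difference equations in $\bm z$. The point $q=\infty$ is an
irregular singularity. Each Stokes sector at this point carries a distinguished basis
of solutions, the Stokes basis, and the bases on opposite sectors are related by a
Stokes matrix.

\subsection{}
We prove the three main results of Cotti and Varchenko \cite{CV19}.

The first is the \cB-Theorem (Theorem \ref{thmB}). It expresses $\theta$ through the
generating function $\mathcal S^o$ of descendant Gromov--Witten invariants:
\[
\theta(F)=\mathcal S^o\bigl(e^{\pi\ic\,c_1(\PP)}\,\widehat\Gamma^+_{\PP}\,
{\rm Ch}_\TT(F)\bigr).
\]

The second (Theorem \ref{thmS}) says that every Stokes basis is the image under
$\theta$ of an explicit $\TT$-full exceptional collection, made of line bundles and
twisted exterior powers of the tangent bundle.

The third (Theorem \ref{thmG}) says that the collection of the opposite sector is the
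left dual one, and that its Gram matrix is the Stokes matrix.

The first result is a comparison of leading terms at $q=0$, and our proof is
essentially that of \cite{CV19}. The simplification concerns the other two. Their
original proof starts from the steepest descent analysis of a Mellin--Barnes integral
and the construction of Stokes bases by mutations in \cite{TV19a}. It then identifies
the braid joining opposite sectors with the half twist, by a diagrammatic induction.

\subsection{}
Our argument is the following. Put $q=s^n$ and label the ray $\arg s=\pi-2\pi c/n$ by
the number $c$. For generic $c$, the $p$ slowest growing solutions on this ray are
given by the line bundles $\OO(-m)$, where $m$ runs over the $p$ integers nearest to
$c$. We call this set of line bundles a window. The opposite ray has label $c-n/2$, so
the $p$-th element of the Stokes basis must lie in the span of the window of length $p$
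at $c$, and also in the span of the window of length $n+1-p$ at $c-n/2$. There are two
possibilities. Either the windows share one line bundle, and this is the required
element. Or they are adjacent and together make up the $n+1$ terms of a Koszul complex,
and the required element is the bundle resolved by both halves. The necessary
orthogonality relations all reduce to $H^\bullet(\OO(-d))=0$ for $0<d<n$.

The only integral to be computed is a Mellin transform on the positive real axis. We
quote two general theorems: the classical existence theorem which defines Stokes bases
(Theorem \ref{classical}) and, for the \cB-Theorem only, Givental's theorem that
$\mathcal S^o$ solves the $qDE$. Beyond these we use textbook facts on projective spaces
and the Gamma function. From \cite{CV19,TV19a,TV19b} we take only definitions.

\subsection{}
The non-equivariant statements go back to B.\,Dubrovin \cite{Dub98,Dub99} and
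D.\,Guzzetti \cite{Guz99}. The relation among $n+1$ rotated solutions, which is the
$K$-class of the Koszul complex, is already basic in \cite{Guz99,TV19a}. The shortest
earlier route that we know is that of S.\,Galkin, V.\,Golyshev and H.\,Iritani
\cite[Section 5]{GGI16}, recently developed in \cite{HKLS26}. There one identifies $\OO$
with the recessive solution, obtains the other line bundles by monodromy, and reaches a
Stokes basis by mutations. The Gram matrix then comes from a flat pairing on solutions
and its comparison with the Euler pairing \cite{Iri09}. That route is non-equivariant,
and the explicit objects require a further braid computation \cite[Section 6]{CDG18}.
We keep its first two steps and replace all the rest by Lemmas \ref{orth} and \ref{cut}.
The non-equivariant Stokes multipliers can also be found from the monodromy identity
\cite{CMP12}, without matching solutions with sheaves. For toric varieties see
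\cite{Iri09,FZ19}, and for the extension of \cite{CV19} to Grassmannians see \cite{CV24}.

Several ingredients are borrowed. The description of Stokes data by growth filtrations
is due to Deligne and Malgrange; for its form in terms of two opposite filtrations see
\cite{HS11}. The use of rotated recessive solutions is Sibuya's method \cite{Sib75}, and
a reconstruction of Stokes filtrations from recessive lines appears in the work of
J.\,Dou\c{c}ot and A.\,Hohl \cite{DH26}. Windows of line bundles come from
\cite{Bei78,HHP08}, and truncated Koszul complexes are standard in helix theory
\cite{GK04}. Recognizing a product of Gamma functions by its difference equation and its
growth is classical; for Mellin transforms in connection with the Gamma conjectures see
\cite{GGI16,GZ16,BV21}. Our contribution is to combine these into a direct proof, in
which one lemma gives the Stokes bases, their exceptionality and their duality.

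\subsection{}
Section \ref{sec2} constructs the exceptional collections and contains no analysis.
Section \ref{sec3} introduces the solutions $\theta(F)$ and proves the \cB-Theorem.
The Stokes bases are found in Section \ref{sec4}, and the Stokes matrices in Section
\ref{sec5}. Appendix \ref{app} checks the $qKZ$ equations, so that all statements apply
to the joint system.

\section{Equivariant exceptional collections on $\PP$}\label{sec2}

\subsection{Basic notions}
Let $V=\CC^n$ be the standard representation of $\TT$, with characters
$Z_1,\dots,Z_n$. The tautological bundle $\OO(-1)\subset V\otimes\OO$, the tangent
bundle $\mathcal T$ and the canonical bundle $\omega=\OO(-n)\otimes\det V^*$ carry their
natural equivariant structures. We work in the bounded derived category
$\mathcal D^b_\TT(\PP)$ of equivariant coherent sheaves. Its Grothendieck ring is
\[
K_0^\TT(\PP)=\ZZ[X^{\pm1},\bm Z^{\pm1}]\Big/\Bigl\langle\prod_{a=1}^n(X-Z_a)\Bigr\rangle,
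\qquad X=[\OO(-1)].
\]
Put $\HH(E,F):=R\Gamma(E^*\otimes F)$. This is a complex of representations of $\TT$, and
its class $\chi^\TT(E,F)\in\ZZ[\bm Z^{\pm1}]$ is the Grothendieck--Euler--Poincar\'e
pairing. The pairing is linear in $F$, and antilinear in $E$ for the involution
$Z_a\mapsto Z_a^{-1}$. For a matrix $A$, we write $A^\dag$ for the transpose with this
involution applied to the entries.

Denote by $\langle E_1,\dots,E_p\rangle$ the triangulated subcategory generated by the
twists of $E_1,\dots,E_p$ by all characters of $\TT$. A collection $(E_1,\dots,E_n)$ is
\emph{exceptional} if $\HH(E_p,E_p)$ is the trivial representation $\CC$ in degree zero
and $\HH(E_k,E_p)=0$ for $k>p$. It is \emph{$\TT$-full} if
$\langle E_1,\dots,E_n\rangle=\mathcal D^b_\TT(\PP)$. In that case the classes
$e_p=[E_p]$ span $K_0^\TT(\PP)$ over $\ZZ[\bm Z^{\pm1}]$ and have an upper unitriangular
Gram matrix, so they form a basis $\varepsilon$. Its \emph{left dual}
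${}^\vee\varepsilon=(f_1,\dots,f_n)$ is the unique basis with
\begin{equation}\label{dual}
\chi^\TT(f_r,e_p)=\delta_{r+p,\,n+1}.
\end{equation}

\begin{oss}
In \cite{CV19} the left dual is defined by the action of the half twist braid. The two
definitions agree. Indeed, that action gives an exceptional basis with
$f_{n+1-h}\in e_h+{\rm span}(e_{h+1},\dots,e_n)$. Then \eqref{dual} holds for
$r+p\leq n+1$ because $\varepsilon$ is exceptional, and for $r+p>n+1$ because
$e_p\in{\rm span}(f_1,\dots,f_{r-1})$.
\end{oss}

\subsection{Windows}
For $m\in\ZZ$ define the shifted equivariant line bundle
\begin{equation}\label{Lm}
L_m:=\OO(-m)\otimes\bigl(\det V\,[1-n]\bigr)^{\otimes(-\lfloor m/n\rfloor)}.
\end{equation}
The normalization is such that $L_{m+n}=L_m\otimes\omega[n-1]$. The cohomology of line
bundles on $\PP$ therefore gives
\begin{equation}\label{coh}
\HH(L_k,L_m)=\begin{cases}\CC,& m-k=0\text{ or }n,\\ 0,&0<m-k<n.\end{cases}
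\end{equation}

Let $\mathcal C:=\frac14+\frac12\ZZ$. For $c\in\mathcal C$ put
\[
c':=c-\frac n2,\qquad c'':=c-n.
\]
These numbers again lie in $\mathcal C$. List the integers as $m_1(c),m_2(c),\dots$ by
increasing distance from $c$, so that $|m_p(c)-c|=(2p-1)/4$. Computing the distance from
$c'$, we find for $1\leq p\leq n$ that
\begin{equation}\label{opp}
m_{n+1-p}(c')=\begin{cases}m_p(c),& m_p(c)<c,\\ m_p(c)-n,& m_p(c)>c.\end{cases}
\end{equation}

\begin{defi}
For $0\leq p\leq n$, the \emph{window} of length $p$ at $c$ is the subcategory
\[
\WW_p(c):=\langle L_{m_1(c)},\dots,L_{m_p(c)}\rangle
=\langle L_m\ :\ |m-c|<p/2\rangle .
\]
In particular $\WW_0(c)=0$.
\end{defi}

\begin{lemma}\label{orth}
If $r+p\leq n$, then $\HH(A,B)=0$ for all $A\in\WW_r(c')$ and $B\in\WW_p(c)$.
\end{lemma}

\begin{proof}
If $|k-c'|<r/2$ and $|m-c|<p/2$, then $|m-k-n/2|<n/2$. Apply \eqref{coh}.
\end{proof}

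\subsection{Cutting the Koszul complex}

\begin{defi}\label{defE}
For $c\in\mathcal C$ let $\mathfrak E(c):=(E_1(c),\dots,E_n(c))$, where
\[
E_p(c):=\begin{cases}L_{m_p(c)},& m_p(c)<c,\\[2pt]
L_{m_p(c)}\otimes\ext{p-1}\mathcal T\,[1-p],& m_p(c)>c.\end{cases}
\]
\end{defi}

\begin{es}
For $n=5$ and $c=5/4$ the integers $m_p(c)$ are $1,2,0,3,-1$, and
\[
\mathfrak E(c)=\bigl(\OO(-1),\ \mathcal T(-2)[-1],\ \OO,\ \ext3\mathcal T(-3)[-3],\
\OO(1)\otimes\det V[-4]\bigr).
\]
\end{es}

Given a window $\WW$, write $A\equiv B\bmod\WW$ if there is a morphism $A\to B$ or
$B\to A$ whose cone lies in $\WW$.

\begin{lemma}\label{cut}
Let $1\leq p\leq n$ and $r=n+1-p$. Then
\[
E_p(c)\equiv L_{m_p(c)}\bmod\WW_{p-1}(c),\qquad
E_p(c)\equiv L_{m_r(c')}\bmod\WW_{r-1}(c').
\]
In particular, $E_p(c)$ lies in both $\WW_p(c)$ and $\WW_{n+1-p}(c')$.
\end{lemma}

\begin{proof}
Put $m=m_p(c)$. If $m<c$, the three objects coincide by \eqref{opp}. Let $m>c$. The
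Koszul complex
\[
0\to\KK^0\to\KK^1\to\dots\to\KK^n\to0,\qquad \KK^i:=\ext iV\otimes\OO(i),
\]
is equivariant and exact, and by the Euler sequence the image of $\KK^{p-1}\to\KK^p$ is
$\ext{p-1}\mathcal T$. Hence
\[
E_p(c)\cong L_m\otimes[\KK^0\to\dots\to\KK^{p-1}]
\cong L_m\otimes[\KK^p\to\dots\to\KK^n],
\]
where $\KK^0$ is in degree $0$ and $\KK^n$ is in degree $n-1$. Note that
$L_m\otimes\KK^i\in\langle L_{m-i}\rangle$.

The first complex has the quotient $L_m$. Since $m$ is the largest of the $p$ integers
nearest to $c$, its other terms lie in
$\langle L_{m-1},\dots,L_{m-p+1}\rangle=\WW_{p-1}(c)$.

The second complex has the subcomplex $L_m\otimes\KK^n[1-n]=L_{m-n}$. By \eqref{opp},
$m-n=m_r(c')$, and this is the smallest of the $r$ integers nearest to $c'$. So the other
terms lie in $\langle L_{m-n+1},\dots,L_{m-p}\rangle=\WW_{r-1}(c')$.
\end{proof}

\subsection{Exceptionality and duality}

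\begin{prop}\label{exc}
The collection $\mathfrak E(c)$ is exceptional and $\TT$-full, and
\begin{equation}\label{catdual}
\HH(E_r(c'),E_p(c))=\begin{cases}\CC,& r+p=n+1,\\0,&\text{otherwise}.\end{cases}
\end{equation}
Moreover, $\mathfrak E(c'')=\mathfrak E(c)\otimes\omega^{-1}[1-n]$.
\end{prop}

\begin{proof}
The vanishing statements are three instances of Lemma \ref{orth}, with the windows
supplied by Lemma \ref{cut}:
\begin{align*}
k>p:&\qquad E_k(c)\in\WW_{n+1-k}(c'),&&E_p(c)\in\WW_p(c);\\
r+p\leq n:&\qquad E_r(c')\in\WW_r(c'),&&E_p(c)\in\WW_p(c);\\
r+p\geq n+2:&\qquad E_r(c')\in\WW_{n+1-r}(c''),&&E_p(c)\in\WW_{n+1-p}(c').
\end{align*}
Now let $r+p=n+1$, and let $A$ be either $E_p(c)$ or $E_r(c')$. In both cases
$A\equiv L_{m_r(c')}\bmod\WW_{r-1}(c')$. Lemmas \ref{orth} and \ref{cut} let us replace
the two arguments in turn:
\[
\HH(A,E_p(c))\cong\HH(L_{m_r(c')},E_p(c))\cong\HH(L_{m_r(c')},L_{m_p(c)}).
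\]
The last complex is $\CC$ by \eqref{opp} and \eqref{coh}. This proves exceptionality and
\eqref{catdual}.

By Lemma \ref{cut} and induction on $p$, we have
$\langle E_1(c),\dots,E_p(c)\rangle=\WW_p(c)$. The window $\WW_n(c)$ contains $n$
consecutive bundles $\OO(m)$, hence all of them by the Koszul complex. By Hilbert's
syzygy theorem for multigraded modules, every equivariant coherent sheaf has a finite
resolution by sums of character twists of the $\OO(m)$. So $\mathfrak E(c)$ is
$\TT$-full. The last assertion follows from $m_p(c'')=m_p(c)-n$.
\end{proof}

\section{Solutions of the equivariant $qDE$ and \cB-Theorem}\label{sec3}

\subsection{Equivariant $qDE$ and its scalar form}
Let $\Omega$ be the set of $\bm z\in\CC^n$ with $z_a-z_b\notin\ZZ$ for $a\neq b$. Fix
$\bm z\in\Omega$ and put
\[
\sigma:=\sum_{a=1}^nz_a,\qquad
P(t):=\prod_{a=1}^n(t-z_a)=t^n+\sum_{a=0}^{n-1}P_at^a,\qquad \vartheta:=q\frac d{dq}.
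\]
The equivariant cohomology at $\bm z$ is the algebra $\CC[x]/\langle P(x)\rangle$.
Restriction to the $J$-th fixed point is evaluation at $x=z_J$, and $\Delta_J$ denotes
the corresponding idempotent. The quantum product deforms the relation to $P(x)=q$. Thus,
for $I=\sum_{a=0}^{n-1}I_ax^a$, equation \eqref{qde} reads
\begin{equation}\label{sys}
\vartheta I_a=I_{a-1}-P_aI_{n-1}\quad(0\leq a\leq n-1),\qquad I_{-1}:=qI_{n-1}.
\end{equation}
Solutions are functions on the universal cover of $\CC^*$. Solving successively for
$I_{n-2},\dots,I_{-1}$ in terms of $\phi=I_{n-1}$, we see that \eqref{sys} is
equivalent to
\begin{equation}\label{scalar}
I=\frac{P(\vartheta)-P(x)}{\vartheta-x}\,\phi,\qquad P(\vartheta)\phi=q\phi,
\end{equation}
where the quotient is read as a polynomial in $\vartheta$ and $x$.

\subsection{$q$-Hypergeometric solutions}
The master function and the weight function, normalized as in \cite{CV19}, are
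\[
\Phi(t):=e^{\pi\ic\,\sigma}\bigl(e^{-\pi\ic\,n}q\bigr)^t\prod_{a=1}^n\Gamma(z_a-t),
\qquad W(t):=(-1)^{n-1}\frac{P(t)-P(x)}{t-x}.
\]
Equivalently, $W(t)=\prod_j(y_j-t)$, where the $y_j$ are the Chern roots of the quotient
bundle. For $J=1,\dots,n$ put
\[
\phi_J:=-\sum_{d\geq0}\Res_{t=z_J+d}\Phi(t),\qquad
\Psi_J:=-\sum_{d\geq0}\Res_{t=z_J+d}\Phi(t)W(t)=W(\vartheta)\phi_J .
\]
The $d$-th residue is a multiple of $q^{z_J+d}$. The identities
$P(t+1)\Phi(t+1)=q\Phi(t)$ and $P(z_J)=0$ show that $\phi_J$ converges for all $q$ and
satisfies $P(\vartheta)\phi_J=q\phi_J$. Its leading term is given by
\begin{equation}\label{lead}
\phi_J=e^{\pi\ic\,\sigma}\bigl(e^{-\pi\ic\,n}q\bigr)^{z_J}
\Bigl(\prod_{a\neq J}\Gamma(z_a-z_J)+O(q)\Bigr).
\end{equation}
By \eqref{scalar}, the functions $\Psi_1,\dots,\Psi_n$ form a basis of solutions of the
$qDE$.

From now on Laurent polynomials in $\bm Z$ act on solutions through
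$Z_a=e^{2\pi\ic z_a}$. For a class $F=F(X,\bm Z)$ in $K_0^\TT(\PP)$, or in its
complexification, define
\[
\theta(F):=\sum_{J=1}^nF(Z_J,\bm Z)\,\Psi_J .
\]
For an object $E$ we write $\theta(E):=\theta([E])$. Since $q^{-z_J}\Psi_J$ is
single-valued,
\begin{equation}\label{mon}
\theta(XF)(q)=\theta(F)(e^{2\pi\ic}q).
\end{equation}

\subsection{\cB-Theorem}
On the small quantum locus the topological-enumerative morphism is
\[
\mathcal S^o=\Bigl(1+\sum_{d\geq1}S_d\,q^d\Bigr)q^x,\qquad
\int_{\PP}v\cdot S_du=\Bigl\langle v,\frac u{1-\psi}\Bigr\rangle^{\PP,\TT}_{0,2,d}.
\]
By Givental's theorem \cite[Section 6]{Giv96}, $\mathcal S^ou$ solves the $qDE$ for every
cohomology class $u$. Define
\[
\cB(F):=e^{\pi\ic\,c_1(\PP)}\cdot\widehat\Gamma^+_{\PP}\cdot{\rm Ch}_\TT(F).
\]
The three factors restrict at the $J$-th fixed point to
\[
e^{\pi\ic(\sigma-nz_J)},\qquad\prod_{a\neq J}\Gamma(1+z_a-z_J),\qquad F(Z_J,\bm Z).
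\]

\begin{theorem}[{\cite[Section 8]{CV19}}]\label{thmB}
For every $F\in K_0^\TT(\PP)\otimes\CC$ we have $\theta(F)=\mathcal S^o\,\cB(F)$.
\end{theorem}

\begin{proof}
A solution $\sum_{d\geq0}u_dq^{z_J+d}$ of the $qDE$ is determined by $u_0$, because
$z_J+d-x$ is invertible for $d\geq1$. For $\mathcal S^o\Delta_J$ we have $u_0=\Delta_J$.
Since $W(z_J)=\prod_{a\neq J}(z_a-z_J)\,\Delta_J$, formula \eqref{lead} gives
\[
\Psi_J=e^{\pi\ic(\sigma-nz_J)}\prod_{a\neq J}\Gamma(1+z_a-z_J)\ \mathcal S^o\Delta_J .
\]
Multiply by $F(Z_J,\bm Z)$ and sum over $J$.
\end{proof}

\section{Stokes bases as exceptional collections}\label{sec4}

\subsection{Stokes rays, Stokes sectors, Stokes bases}
Stokes bases are defined by the following general fact.

\begin{theorem}[\cite{Was65,BJL79,Sib90}]\label{classical}
Let $A(s)=A_0+A_1s^{-1}+\cdots$ be a matrix function holomorphic at $s=\infty$. Assume
that $A_0$ has distinct eigenvalues $u_k$, with eigenvectors $v_k$, and let $\lambda_k$
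be the diagonal entries of $A_1$ in the basis $(v_k)$. Then for each $k$ the system
$dU/ds=A(s)U$ has a unique formal solution $s^{\lambda_k}e^{u_ks}(v_k+O(s^{-1}))$.

Suppose that an open sector contains, for each pair $j\neq k$, exactly one ray on which
${\rm Re}(u_js)={\rm Re}(u_ks)$. Then there is a unique basis of solutions having these
asymptotic expansions in every closed subsector. If $A$ depends holomorphically on
parameters and $A_0$ is constant, the expansions are locally uniform in the parameters.
\end{theorem}

Put $q=s^n$ and $\zeta:=e^{2\pi\ic/n}$, with $\arg\zeta^m=2\pi m/n$. In the variables
$U_a=s^aI_a$, with $U_{-1}:=U_{n-1}$, system \eqref{sys} becomes
\[
\frac{dU_a}{ds}=nU_{a-1}+\frac as\,U_a-nP_a\,s^{a-n}U_{n-1}.
\]
Here $A_0$ is $n$ times a cyclic shift, with eigenvalues $n\zeta^k$ and eigenvectors
$(\zeta^{-ka})_a$. The matrix $A_1={\rm diag}(0,1,\dots,n-2,n-1+n\sigma)$ is diagonal, so
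in this Fourier basis all its diagonal entries equal
$\lambda:=\frac1n\operatorname{tr}A_1=\sigma+\frac{n-1}2$.

For $b\in\mathbb R$ let $\ell_b$ be the ray $\arg s=\pi-2\pi b/n$ in the universal cover
of the punctured $s$-plane. On this ray
\begin{equation}\label{re}
{\rm Re}(\zeta^ms)=-|s|\cos\frac{2\pi(m-b)}n .
\end{equation}
So for $j\not\equiv k\pmod n$ the equality ${\rm Re}(\zeta^js)={\rm Re}(\zeta^ks)$ holds
exactly when $2b\equiv j+k\pmod n$. The rays $\ell_b$ with $2b\in\ZZ$ are called
\emph{Stokes rays}, and an open sector containing exactly $n$ of them is a \emph{Stokes
sector}. Theorem \ref{classical} applies to every Stokes sector. The maximal ones are
\[
\VV_c:=\bigcup\,\bigl\{\ell_b\ :\ c'-\tfrac14<b<c+\tfrac14\bigr\},\qquad c\in\mathcal C.
\]
Any Stokes sector lies in a unique $\VV_c$ and, by uniqueness, has the same basis of
solutions. It is therefore enough to treat the sectors $\VV_c$. Note that $\VV_c$
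contains the opposite rays $\ell_c$ and $\ell_{c'}$, and that
$e^{\pi\ic}\VV_c=\VV_{c'}$.

\begin{defi}\label{defY}
The \emph{Stokes basis} on $\VV_c$ is the basis $Y^c_0,\dots,Y^c_{n-1}$ of solutions of
the $qDE$ whose components satisfy, as $s\to\infty$ in $\VV_c$,
\[
(Y^c_k)_a=\varkappa\,(\zeta^ks)^{\lambda-a}e^{n\zeta^ks}\bigl(1+O(s^{-1})\bigr),\qquad
\varkappa:=\frac{(2\pi)^{\frac{n-1}2}}{\sqrt n}\,e^{-\pi\ic\frac{n-1}2}.
\]
\end{defi}

This is the normalization of \cite[Section 10.4]{CV19}. Any other normalization only
rescales the elements of the basis. Denote the leading term of the last component by
\[
w_k(s):=\varkappa\,(\zeta^ks)^\mu e^{n\zeta^ks},\qquad
\mu:=\sigma-\frac{n-1}2,\qquad 0\leq k\leq n-1,
\]
and extend $w_k$ and $Y^c_k$ to all $k\in\ZZ$ \emph{periodically} modulo $n$.

Let $b\in\mathcal C$. The integers $m_1(b),\dots,m_n(b)$ represent all residues modulo
$n$, and their distances from $b$ increase and are less than $n/2$. By \eqref{re},
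\begin{equation}\label{order}
w_{m_j(b)}=o\bigl(w_{m_p(b)}\bigr)\quad\text{along }\ell_b,\qquad 1\leq j<p\leq n.
\end{equation}
We say that a solution $I$ has \emph{type $m$ on $\ell_b$} if $I_{n-1}/w_m\to1$ as
$s\to\infty$ along $\ell_b$.

\begin{lemma}\label{type}
Let $b,c\in\mathcal C$ with $\ell_b\subset\VV_c$, and let $1\leq p\leq n$. A solution $I$
has type $m_p(b)$ on $\ell_b$ if and only if
\[
I-Y^c_{m_p(b)}\in{\rm span}\bigl(Y^c_{m_1(b)},\dots,Y^c_{m_{p-1}(b)}\bigr).
\]
\end{lemma}

\begin{proof}
Write $I=\sum_{j=1}^n\alpha_jY^c_{m_j(b)}$. By \eqref{order}, the last nonzero term
determines the leading behaviour of $I_{n-1}$ along $\ell_b$.
\end{proof}

\subsection{The structure sheaf}

\begin{prop}\label{mellin}
We have $\theta(\OO)=Y_0^{1/4}$.
\end{prop}

\begin{proof}
Write $Y:=Y_0^{1/4}=\sum_J\beta_J\Psi_J$. We must show that all $\beta_J$ equal $1$.
Parametrize the ray $\ell_0\subset\VV_{1/4}$ by $s=e^{\pi\ic}\rho$ with $\rho>0$. Put
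$v=\rho^n=e^{-\pi\ic\,n}q$ and $f(v):=(-1)^{n-1}e^{-\pi\ic\,\sigma}\,(Y)_{n-1}$. Then
$P(\vartheta)f=(-1)^nvf$. By \eqref{lead} and Definition \ref{defY},
\begin{align}
f(v)&=\sum_{J=1}^n\beta_J\,v^{z_J}\Bigl(\prod_{a\neq J}\Gamma(z_a-z_J)+O(v)\Bigr),
\label{f0}\\
f(\rho^n)&=(2\pi)^{\frac{n-1}2}n^{-\frac12}\rho^\mu e^{-n\rho}
\bigl(1+O(\rho^{-1})\bigr),\qquad\rho\to\infty,\label{finf}
\end{align}
where the brackets in \eqref{f0} are entire functions of $v$. The Mellin transform
\[
M(t):=\int_0^\infty f(v)\,v^{t-1}dv=n\int_0^\infty f(\rho^n)\,\rho^{nt-1}d\rho
\]
is thus holomorphic for large ${\rm Re}\,t$. By \eqref{scalar}, the functions
$\vartheta^jf$ with $j<n$ are linear combinations of the components of $Y$, so they decay
exponentially in $\rho$. Integration by parts gives $P(-t)M(t)=(-1)^nM(t+1)$, that is,
\[
M(t+1)=\prod_{a=1}^n(t+z_a)\cdot M(t).
\]
Hence the ratio $M(t)/\prod_a\Gamma(t+z_a)$ is $1$-periodic.

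We find its limit as $t\to+\infty$ along the real axis, using
$\Gamma(t+\alpha)\sim t^\alpha\Gamma(t)$ for fixed $\alpha\in\CC$. Replacing $f$ by the
leading term of \eqref{finf} changes $M(t)$ by $O(1)$ on $\rho\leq1$ and by
$O\bigl(n^{-nt}\Gamma(nt+{\rm Re}\,\mu-1)\bigr)$ on $\rho\geq1$. Both errors are
$o\bigl(n^{-nt}|\Gamma(nt+\mu)|\bigr)$. So, by the Gauss multiplication formula,
\[
M(t)\sim(2\pi)^{\frac{n-1}2}n^{\frac12-nt-\mu}\,\Gamma(nt+\mu)
=\prod_{k=0}^{n-1}\Gamma\Bigl(t+\frac{\mu+k}n\Bigr)
\sim t^\sigma\Gamma(t)^n\sim\prod_{a=1}^n\Gamma(t+z_a).
\]
A periodic function with limit $1$ equals $1$. Thus $M(t)=\prod_a\Gamma(t+z_a)$ for large
real $t$, and hence identically.

Termwise integration of \eqref{f0} over $(0,1)$ continues $M$ meromorphically. Since
$\bm z\in\Omega$, its residue at $t=-z_J$ is $\beta_J\prod_{a\neq J}\Gamma(z_a-z_J)$.
Comparison with the residue of $\prod_a\Gamma(t+z_a)$ gives $\beta_J=1$.
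\end{proof}

\subsection{Line bundles}

\begin{lemma}\label{line}
If $b\in\mathcal C$, $m\in\ZZ$ and $|m-b|<n/2$, then $\theta(L_m)$ has type $m$ on
$\ell_b$.
\end{lemma}

\begin{proof}
First let $m=0$. For $b=\pm\frac14$ the claim follows from Proposition \ref{mellin}. In
general, take any sector $\VV_c$ containing $\ell_b$. By Lemma \ref{type}, the claim for
$b$ is equivalent to
\[
\theta(\OO)-Y_0^c\in{\rm span}\bigl(Y^c_k\ :\ k\text{ lies strictly between $0$ and }2b\bigr).
\]
For fixed $c$ this condition can only become weaker as $b$ moves away from $0$. Two
neighbouring rays $\ell_b$ and $\ell_{b\pm1/2}$ always lie in a common sector $\VV_c$, so
the claim follows by induction on $|b|$.

Now let $m$ be arbitrary, and put $h=\lfloor m/n\rfloor$. The class of $\det V[1-n]$ acts
on solutions as $(-1)^{n-1}e^{2\pi\ic\,\sigma}=e^{2\pi\ic\,\mu}$. By \eqref{Lm},
\eqref{mon} and the definition of $w_m$,
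\[
\theta(L_m)(s)=e^{-2\pi\ic\,\mu h}\,\theta(\OO)(\zeta^ms),\qquad
w_m(s)=e^{-2\pi\ic\,\mu h}\,w_0(\zeta^ms).
\]
Since $\zeta^m\ell_b=\ell_{b-m}$, we are reduced to the case $m=0$.
\end{proof}

\subsection{Identification of the Stokes bases}

\begin{theorem}[{\cite[Sections 7.6, 10.4, 10.5]{CV19}}]\label{thmS}
For every $c\in\mathcal C$, the Stokes basis on $\VV_c$ is the image under $\theta$ of
the $\TT$-full exceptional collection $\mathfrak E(c)$ of Definition \ref{defE}:
\[
Y^c_{m_p(c)}=\theta(E_p(c)),\qquad p=1,\dots,n.
\]
\end{theorem}

\begin{proof}
By the first congruence of Lemma \ref{cut}, the solution $\theta(E_p(c))$ is
$\theta(L_{m_p(c)})$ plus a linear combination of the $\theta(L_{m_j(c)})$ with $j<p$. By
Lemma \ref{line} and \eqref{order}, it has type $m_p(c)$ on $\ell_c$. In the same way,
the second congruence shows that it has type $m_{n+1-p}(c')$ on $\ell_{c'}$.

Both rays lie in $\VV_c$, and $m_{n+1-j}(c')\equiv m_j(c)\pmod n$ for all $j$ by
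\eqref{opp}. So Lemma \ref{type} places the difference $\theta(E_p(c))-Y^c_{m_p(c)}$ in
\[
{\rm span}\bigl(Y^c_{m_j(c)}:j<p\bigr)\cap{\rm span}\bigl(Y^c_{m_j(c)}:j>p\bigr)=0 .
\]
The collection is exceptional and $\TT$-full by Proposition \ref{exc}.
\end{proof}

\begin{oss}
The sectors $\VV'_k$ and $\VV''_k$ of \cite{CV19} are our $\VV_c$ for
$c=k+\frac n2-\frac14$ and $c=k+\frac n2-\frac34$. For these values of $c$, Definition
\ref{defE} reproduces, up to shifts, the four lists of objects in
\cite[Section 7.6]{CV19} together with their twists by powers of $\det V$. The bases
$\theta(\mathfrak E(c))$ are exactly the bases denoted there by $\widetilde Q'_k$ and
$\widetilde Q''_k$. By Proposition \ref{qkz}, they are bases of solutions of the joint
system of $qDE$ and $qKZ$ equations.
\end{oss}

\section{Stokes matrices as Gram matrices}\label{sec5}

\subsection{Stokes matrices}
Consider the sectors $\VV_c$, $e^{\pi\ic}\VV_c=\VV_{c'}$ and
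$e^{2\pi\ic}\VV_c=\VV_{c''}$. Write their Stokes bases as row vectors
\[
\bm Y^b:=\bigl(Y^b_{m_1(c')},\dots,Y^b_{m_n(c')}\bigr),\qquad b=c,\,c',\,c''.
\]
The \emph{Stokes matrices} of $\VV_c$ are defined by
\[
\bm Y^{c'}=\bm Y^c\,\mathbb S_1,\qquad \bm Y^{c''}=\bm Y^{c'}\,\mathbb S_2 .
\]
The exponentials are listed here by increasing growth on $\ell_{c'}$. This is the
\emph{lexicographical order}: by Lemma \ref{type} it makes $\mathbb S_1$ upper
unitriangular. Let $J$ now denote the matrix $(\delta_{r+p,\,n+1})_{r,p=1}^n$.

\subsection{Comparison with Gram matrices}

\begin{theorem}[{\cite[Section 11.3]{CV19}}]\label{thmG}
Let $\varepsilon$ be the basis of $K_0^\TT(\PP)$ given by $\mathfrak E(c)$, and let $\GG$
be the Gram matrix of $\chi^\TT$ in this basis. Then the Stokes basis on
$e^{\pi\ic}\VV_c$ is $\theta({}^\vee\varepsilon)$, the matrix $\mathbb S_1$ is the Gram
matrix of ${}^\vee\varepsilon$, and
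\[
\mathbb S_1=J(\GG^\dag)^{-1}J,\qquad\mathbb S_2=J\GG J .
\]
\end{theorem}

\begin{proof}
Let $\varepsilon',\varepsilon''$ be the bases given by
$\mathfrak E(c'),\mathfrak E(c'')$, with Gram matrices $\GG',\GG''$. We regard all bases
as row vectors. Proposition \ref{exc} gives $\chi^\TT(\varepsilon',\varepsilon)=J$, that
is, $\varepsilon'={}^\vee\varepsilon$. It also gives $\GG''=\GG$. By Theorem \ref{thmS}
and \eqref{opp},
\[
\bm Y^c=\theta(\varepsilon)J,\qquad\bm Y^{c'}=\theta(\varepsilon'),\qquad
\bm Y^{c''}=\theta(\varepsilon'')J .
\]
Define $S$ by $\varepsilon'=\varepsilon JS$, so that $\mathbb S_1=S$. Pairing this
equality with $\varepsilon'$ on the left gives $\GG'=S$. Pairing it with $\varepsilon$ on
the right gives $J=S^\dag J\GG$, whence $S=J(\GG^\dag)^{-1}J$. The same argument with
$c'$ in place of $c$ gives $\varepsilon''=\varepsilon'J\GG''$. Therefore
$\mathbb S_2=J\GG''J=J\GG J$.
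\end{proof}

\appendix
\section{The $qKZ$ difference equations}\label{app}

The $qKZ$ equations are written for the vector $u=(u_1,\dots,u_n)$ of coordinates of a
solution in the basis $g_j=\prod_{a>j}(x-z_a)$. Let $R_{ij}(w)$ be the operator replacing
$(u_i,u_j)$ by $(wu_i+u_j,u_i)$, and let $q^{-E_i}$ divide $u_i$ by $q$. Both fix the
other coordinates. Put $w_{ij}=z_i-z_j$ for $j>i$ and $w_{ij}=z_i-z_j-1$ for $j<i$. The
equations are $u(q,z_1,\dots,z_i-1,\dots,z_n)=K_i\,u(q,\bm z)$ for $i=1,\dots,n$, where
\[
K_i:=R_{i,i-1}(w_{i,i-1})\cdots R_{i,1}(w_{i,1})\;q^{-E_i}\;
R_{i,n}(w_{i,n})\cdots R_{i,i+1}(w_{i,i+1}).
\]

\begin{prop}[\cite{TV19b}]\label{qkz}
Every function $\theta(F)$ satisfies the $qKZ$ equations.
\end{prop}

\begin{proof}
The coefficients $F(Z_J,\bm Z)$ are $1$-periodic in $\bm z$, so it suffices to treat
$(-1)^{n-1}\Psi_J$. By the telescoping identity
\[
\frac{P(t)-P(x)}{t-x}=\sum_{j=1}^ng_j\prod_{a<j}(t-z_a),
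\]
its coordinates are $u_j=\prod_{a<j}(\vartheta-z_a)\,\phi_J$. Define $u_{n+1}$ by the same
formula, so that $u_{n+1}=qu_1$.

Let a tilde denote the substitution $z_i\mapsto z_i-1$. We have
$\Phi=(t-z_i+1)\widetilde\Phi$, hence $\phi_J=(\vartheta-z_i+1)\tilde\phi_J$. Therefore
$u_j=(\vartheta-z_i+1)\tilde u_j$ for $j\leq i$, and $u_j=(\vartheta-z_i)\tilde u_j$ for
$j>i$. In other words,
\[
u_i=\tilde u_{i+1},\qquad u_j=\tilde u_{j+1}-w_{ij}\tilde u_j\quad(j\neq i).
\]
So $R_{ij}(w_{ij})$ sends the pair $(\tilde u_j,u_j)$ in positions $(i,j)$ to
$(\tilde u_{j+1},\tilde u_j)$. Apply the factors of $K_i$ to $u$ one at a time. The
$i$-th coordinate runs through $\tilde u_{i+1},\dots,\tilde u_{n+1}$ and then through
$\tilde u_1,\dots,\tilde u_i$, while every other coordinate $u_j$ is replaced by
$\tilde u_j$. Hence $K_iu=\tilde u$.
\end{proof}

\begin{thebibliography}{HKLS26}

\bibitem[BJL79]{BJL79}
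W.\,Balser, W.B.\,Jurkat, and D.A.\,Lutz.
Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations.
{\em J. Math. Anal. Appl.}, 71:48--94, 1979.

\bibitem[Bei78]{Bei78}
A.A.\,Beilinson.
Coherent sheaves on $\mathbb P^n$ and problems of linear algebra.
{\em Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem[BV21]{BV21}
S.\,Bloch and M.\,Vlasenko.
Gamma functions, monodromy and Frobenius constants.
{\em Commun. Number Theory Phys.}, 15:91--147, 2021.

\bibitem[CDG18]{CDG18}
G.\,Cotti, B.\,Dubrovin, and D.\,Guzzetti.
Helix structures in quantum cohomology of Fano varieties.
arXiv:1811.09235, 2018.

\bibitem[CV19]{CV19}
G.\,Cotti and A.\,Varchenko.
Equivariant quantum differential equation and $qKZ$ equations for a projective space:
Stokes bases as exceptional collections, Stokes matrices as Gram matrices, and
\cB-Theorem. arXiv:1909.06582, 2019.

\bibitem[CV24]{CV24}
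G.\,Cotti and A.\,Varchenko.
On the Satake correspondence for the equivariant quantum differential equations and qKZ
difference equations of Grassmannians. arXiv:2409.09657, 2024.

\bibitem[CMP12]{CMP12}
J.A.\,Cruz Morales and M.\,van der Put.
Stokes matrices for the quantum differential equations of some Fano varieties.
arXiv:1211.5266, 2012.

\bibitem[DH26]{DH26}
J.\,Dou\c{c}ot and A.\,Hohl.
Combinatorics of the Fourier transform: Stokes data, Gale duality and frieze patterns.
arXiv:2608.17992, 2026.

\bibitem[Dub98]{Dub98}
B.\,Dubrovin.
Geometry and analytic theory of Frobenius manifolds.
In {\em Proceedings of the ICM (Berlin, 1998)}, Vol.\ II, pages 315--326, 1998.

\bibitem[Dub99]{Dub99}
B.\,Dubrovin.
Painlev\'e transcendents in two-dimensional topological field theory.
In {\em The Painlev\'e property, one century later}. Springer, 1999.

\bibitem[FZ19]{FZ19}
B.\,Fang and P.\,Zhou.
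Gamma II for toric varieties from integrals on T-dual branes and homological mirror
symmetry. arXiv:1903.05300, 2019.

\bibitem[GGI16]{GGI16}
S.\,Galkin, V.\,Golyshev, and H.\,Iritani.
Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures.
{\em Duke Math. J.}, 165(11):2005--2077, 2016.

\bibitem[Giv96]{Giv96}
A.\,Givental.
Equivariant Gromov--Witten invariants.
{\em Int. Math. Res. Not.}, 13:613--663, 1996.

\bibitem[GZ16]{GZ16}
V.\,Golyshev and D.\,Zagier.
Proof of the gamma conjecture for Fano 3-folds of Picard rank 1.
{\em Izv. Math.}, 80:24--49, 2016.

\bibitem[GK04]{GK04}
A.L.\,Gorodentsev and S.A.\,Kuleshov.
Helix theory.
{\em Mosc. Math. J.}, 4(2):377--440, 2004.

\bibitem[Guz99]{Guz99}
D.\,Guzzetti.
Stokes matrices and monodromy of the quantum cohomology of projective spaces.
{\em Comm. Math. Phys.}, 207(2):341--383, 1999.

\bibitem[HHP08]{HHP08}
M.\,Herbst, K.\,Hori, and D.\,Page.
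Phases of $\mathcal N=2$ theories in $1+1$ dimensions with boundary.
arXiv:0803.2045, 2008.

\bibitem[HS11]{HS11}
C.\,Hertling and C.\,Sabbah.
Examples of non-commutative Hodge structures.
{\em J. Inst. Math. Jussieu}, 10:635--674, 2011.

\bibitem[HKLS26]{HKLS26}
J.\,Hu, H.-Z.\,Ke, C.\,Li, and Z.\,Su.
Gamma conjecture II via global Gamma-I.
arXiv:2606.07418, 2026.

\bibitem[Iri09]{Iri09}
H.\,Iritani.
An integral structure in quantum cohomology and mirror symmetry for toric orbifolds.
{\em Adv. Math.}, 222:1016--1079, 2009.

\bibitem[Sib75]{Sib75}
Y.\,Sibuya.
{\em Global theory of a second order linear ordinary differential equation with a
polynomial coefficient}. North-Holland, 1975.

\bibitem[Sib90]{Sib90}
Y.\,Sibuya.
{\em Linear differential equations in the complex domain: problems of analytic
continuation}. Amer. Math. Soc., 1990.

\bibitem[TV19a]{TV19a}
V.\,Tarasov and A.\,Varchenko.
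Equivariant quantum differential equation, Stokes bases, and K-theory for a projective
space. arXiv:1901.02990, 2019.

\bibitem[TV19b]{TV19b}
V.\,Tarasov and A.\,Varchenko.
$q$-Hypergeometric solutions of quantum differential equations, quantum Pieri rules, and
Gamma theorem. {\em J. Geom. Phys.}, 142:179--212, 2019.

\bibitem[Was65]{Was65}
W.\,Wasow.
{\em Asymptotic expansions for ordinary differential equations}. Interscience, 1965.

\end{thebibliography}

\end{document}
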